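\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{nist}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\p}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\di}{\diamond}
\newcommand{\wh}{\widehat}
\newcommand{\two}{{\sf 2}}
\newcommand{\Pt}{{\sf Pt}}
\newcommand{\RO}{{\sf RO}}
\newcommand{\RC}{{\sf RC}}
\newcommand{\PP}{{\sf P}}
\newcommand{\Clust}{{\sf Clust}}
\newcommand{\deV}{{\bf deV}}
\newcommand{\deVBoo}{{\bf deVBoo}}
\newcommand{\KH}{{\bf KHaus}}
\newcommand{\Tych}{{\bf Tych}}
\newcommand{\UdeV}{{\bf UdeV}}
\newcommand{\UBdeV}{{\bf UBdeV}}
\newcommand{\op}{^{\rm op}}
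\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}

\title{\bf Minimality of de Vries Morphisms:\\
A Short Way to the de Vries Duality and Its Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map of de Vries algebras that obeys the first three axioms for de Vries morphisms lies above exactly one de Vries morphism. From this elementary fact we derive the de Vries Duality Theorem for compact Hausdorff spaces, in the full form given to it by Dimov, Ivanova-Dimova and Tholen, which includes the description of de Vries morphisms as classes of Boolean homomorphisms. The proof uses no other duality, no projective covers, and no theory of ends or clusters. The extension to Tychonoff spaces, due to Bezhanishvili, Morandi and Olberding, then follows by reading the morphism axioms coordinatewise.
\end{abstract}

{\let\thefootnote\relax
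\footnotetext{{\em Keywords:} de Vries algebra, premorphism, de Vries duality, compact Hausdorff space, Tychonoff space, ultrafilter, regular open set, Boolean de Vries extension.}
\footnotetext{{\em Mathematics Subject Classification:} 54D30, 54E05, 06E15, 18A40, 54D35.}}

\section{Introduction}

The regular open sets of a compact Hausdorff space form a complete Boolean algebra, and this algebra, together with the relation $\cl U\subseteq V$, determines the space. De Vries \cite{deV} axiomatized these structures and proved that they form a category $\deV$ dual to the category $\KH$ of compact Hausdorff spaces. Much of the labour in his theorem is caused by the morphisms. They need not preserve joins, and their set-theoretic composites may violate the last of their four defining axioms, so that composites have to be corrected.

Dimov, Ivanova-Dimova and Tholen \cite{DIT} reproved the theorem in a stronger form. Their Theorem 4.12 says that $\deV$ is {\em isomorphic} to a quotient $\deVBoo/\!\backsim$ of a category of Boolean homomorphisms, and that it is dual to $\KH$. They also recovered the duality of Bezhanishvili, Morandi and Olberding \cite{BMO} between Tychonoff spaces and a category $\UBdeV$ of de Vries extensions, passing through a category $\UdeV$ of de Vries pairs \cite[Theorems 7.6 and 7.14]{DIT}. These results are displayed below.
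\[
\xymatrix{
\UBdeV\op\ar[r]^-{\simeq} & \UdeV\op\ar[r]^-{\simeq} & \Tych\\
(\deVBoo/\!\backsim)\op\ar[r]^-{\cong} & \deV\op\ar[r]^-{\simeq}\ar@{^(->}[u] & \KH\ar@{^(->}[u]}
\]

Our goal is a short and self-contained proof of all of them. Call a map a {\em premorphism} if it satisfies the first three morphism axioms. Lemma \ref{key} states that
\begin{quote}
{\em below every premorphism there is exactly one de Vries morphism.}
\end{quote}
To construct a de Vries morphism it is therefore enough to write down a premorphism. To prove two de Vries morphisms equal it is enough to find a premorphism above both. The lemma settles each of the following points in a few lines.
\begin{itemize}
\item Composition is associative, because both bracketings lie below the ordinary composite.
\item The dual space is compact {\em and} Hausdorff, because an ultrafilter on it defines a premorphism, and its limits are exactly the de Vries morphisms below that premorphism.
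\item The dual space functor is full {\em and} faithful, because a continuous map defines a premorphism which, by the lemma, determines the only morphism inducing that map.
\item The isomorphism $\deVBoo/\!\backsim\;\cong\deV$ needs no topology, because above every premorphism there is a Boolean homomorphism.
\end{itemize}

We compare this with the other proofs known to us. The one in \cite{DIT} rests on the Stone duality, Gleason's theorem on projective spaces, Alexandroff's theorem on irreducible maps, the theory of clusters, and a categorical extension theorem (which we neither use nor discuss). One can instead compose Isbell's duality for compact regular frames \cite{Isb} with Bezhanishvili's equivalence between these frames and de Vries algebras \cite{Bez}. Other approaches go through algebras of real functions \cite{BCMO}, or through closed relations and allegories \cite{ABC}. Each of these routes develops or imports at least one further category. De Vries' own route, summarized in \cite[Section 2]{BMO}, is direct and is the closest to ours. It develops the theory of ends (maximal round filters), and then constructs two functors and two natural isomorphisms. We construct one functor, a hom-functor. We never have to characterize maximal round filters, to check that an end pulls back to an end, or to verify that the regular open construction is functorial and satisfies the fourth axiom. The functoriality and the fourth axiom come out as corollaries.

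Several ingredients are borrowed. The correction $\p\mapsto\p^\vee$ is de Vries' own, and the existence half of Lemma \ref{key} is the familiar computation with it (compare \cite[Lemma 4.3 and Proposition 4.4]{DIT}). The uniqueness half is an analogue of the well-known fact that comparable homomorphisms out of a regular frame coincide (see \cite{PP} for regular frames); a related statement for Boolean homomorphisms is \cite[Lemma 4.7]{DIT}. Taking $\two$-valued morphisms as points is due to Dimov, see \cite[Proposition 6.1]{DIT}. The link with ultrafilter convergence, in the spirit of Manes \cite{Manes}, appears in \cite[Theorem 6.3]{DIT}. There it is deduced from the duality, and \cite[Remark 6.4]{DIT} suggests that this order could be reversed. The computation of exteriors in Proposition \ref{rep} is the standard one (compare \cite[Section 3]{Mas}), and Lemma \ref{boolean} is essentially a special case of Monteiro's extension theorem \cite{Mon}. What we contribute is the use of the unique existence statement as the engine of the whole proof. All these ingredients are proved below.

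Section 2 fixes the definitions. Section 3 contains the algebraic part of the argument, and Section 4 completes the proof of the de Vries duality. In Section 5, on which nothing else depends, we check that our equivalence is the classical one. Section 6 treats Tychonoff spaces.

\section{Brief review: algebras, morphisms, regular open sets}

\begin{nist}\label{algebras}
{\em De Vries algebras.} We write $a^*$ for the Boolean complement of $a$. A {\em de Vries algebra} is a complete Boolean algebra $A$ with a relation $\ll$ such that:
\begin{enumerate}
\item[I1.] $a\ll b$ implies $a\le b$;
\item[I2.] $a\le b\ll c\le d$ implies $a\ll d$;
\item[I3.] $0\ll 0$, and $a\ll b$ implies $b^*\ll a^*$;
\item[I4.] $a\ll c$ and $b\ll c$ imply $a\vee b\ll c$;
\item[I5.] if $a\ll c$, then $a\ll b\ll c$ for some $b$;
\item[I6.] if $a>0$, then $0<b\ll a$ for some $b$.
\end{enumerate}
By I2--I4 we have $1\ll1$, and $b\wedge b'\ll a\wedge a'$ whenever $b\ll a$ and $b'\ll a'$. Also, $\{b\mid b\ll a\}$ is an ideal. Its join $s$ equals $a$, for otherwise I6 would give $0<b\ll a\wedge s^*$, and $b$ would lie below both $s$ and $s^*$.

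Any complete Boolean algebra is a {\em discrete} de Vries algebra, with $\le$ as $\ll$. The two-element algebra $\two$ and the power sets $\PP(Y)=\two^Y$ always carry this structure. We freely use the fact that, in a complete Boolean algebra, binary meets distribute over arbitrary joins.
\end{nist}

\begin{nist}\label{morphisms}
{\em De Vries morphisms.} Maps between de Vries algebras are ordered pointwise. For a monotone map $\p:A\to B$, put
\[
\p^\vee(a)=\bigvee\{\p(b)\mid b\ll a\},
\]
so that $\p^\vee\le\p$. A {\em de Vries morphism} is a map $\p:A\to B$ such that:
\begin{enumerate}
\item[V1.] $\p(0)=0$;
\item[V2.] $\p(a\wedge b)=\p(a)\wedge\p(b)$;
\item[V3.] $a^*\ll b$ implies $\p(a)^*\ll\p(b)$;
\item[V4.] $\p=\p^\vee$.
\end{enumerate}
In $\deV$ they are composed by $\psi\di\p=(\psi\circ\p)^\vee$. That this defines a category will be proved in Corollary \ref{category}.

The category $\deVBoo$ has the same objects. Its morphisms are the Boolean homomorphisms preserving $\ll$, composed as maps. Two of them are related by $\p\backsim\psi$ when $\p^\vee=\psi^\vee$.
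\end{nist}

\begin{nist}\label{ro}
{\em Regular open sets.} For an open set $U$ in a space $X$, let $U^\perp=X\setminus\cl U$ be its exterior. We use the following textbook facts \cite{Hal}. The regular open sets are exactly the exteriors of open sets. Ordered by inclusion they form a complete Boolean algebra $\RO(X)$, with binary meet $\cap$ and complement $^\perp$. For $U$ open, $U^{\perp\perp}=\intr\cl U$ is the least regular open set containing $U$, and it has the same closure as $U$. The operation $^{\perp\perp}$ preserves finite intersections of open sets.

Let $X$ be compact Hausdorff, and let $U\ll V$ mean $\cl U\subseteq V$. For $U,V\in\RO(X)$ we have $\cl(U^\perp)=X\setminus U$, and hence
\begin{equation}\label{cover}
U^\perp\ll V\iff U\cup V=X.
\end{equation}
Axioms I1 and I2 are clear. Axiom I3 follows from the symmetry of (\ref{cover}), and I4 from $\cl(U\vee V)=\cl U\cup\cl V$. By normality, a closed subset $F$ of an open set $W$ satisfies $F\subseteq O\subseteq\cl O\subseteq W$ for some open $O$, and we may replace $O$ by $O^{\perp\perp}$. Taking $F=\cl U$ gives I5. Taking $F$ to be a point gives I6, and shows that $\RO(X)$ is a base and that
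\begin{equation}\label{regular}
U=\bigcup\{O\in\RO(X)\mid O\ll U\}\qquad(U\in\RO(X)).
\end{equation}
So $\RO(X)$ is a de Vries algebra.
\end{nist}

\section{An order-theoretic framework for the morphisms}

\begin{defi}
A map of de Vries algebras is a {\em premorphism} if it satisfies V1, V2 and V3.
\end{defi}

A map satisfying V1 and V2 is monotone, and $\p(b)\le\p(b^*)^*$ for all $b$. A premorphism also satisfies $\p(1)=1$, by V3 applied to $0^*\ll1$. It is immediate from the axioms that ordinary composites of premorphisms are premorphisms. For a Boolean homomorphism, V3 just says that $\ll$ is preserved. Thus the morphisms of $\deVBoo$ are the Boolean homomorphisms that are premorphisms.

\begin{lm}\label{key}
For every premorphism $\p:A\to B$ there is exactly one de Vries morphism $\al:A\to B$ with $\al\le\p$, namely $\al=\p^\vee$.
\end{lm}

\begin{proof}
{\em Existence.} The map $\p^\vee\le\p$ satisfies V1, and it satisfies V4 by I5. The elements $b\wedge b'$ with $b\ll a$ and $b'\ll a'$ are exactly the elements $c\ll a\wedge a'$, so distributivity gives V2. For V3, let $a^*\ll b$, and choose $c,d$ with $a^*\ll c\ll d\ll b$. Then $c^*\ll a$, and V3 for $\p$ yields
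\[
\p^\vee(a)^*\le\p(c^*)^*\ll\p(d)\le\p^\vee(b).
\]

{\em Uniqueness.} Let $\al\le\p$ be a de Vries morphism. Then $\al=\al^\vee\le\p^\vee$. Conversely, for $b\ll a$, axiom V3 for $\al$ yields
\[
\p(b)\le\p(b^*)^*\le\al(b^*)^*\ll\al(a).
\]
Hence $\p^\vee\le\al$.
\end{proof}

\begin{cor}\label{category}
{\rm(1)} If $\p\le\psi$ are premorphisms, then $\p^\vee=\psi^\vee$.

{\rm(2)} $\deV$ is a category, and $(\psi\circ\p)^\vee=\psi^\vee\di\p^\vee$ for all composable premorphisms $\p,\psi$.
\end{cor}

\begin{proof}
(1) Both $\p^\vee$ and $\psi^\vee$ are de Vries morphisms below $\psi$.

(2) By the lemma, $\di$-composites of de Vries morphisms are de Vries morphisms. Identity maps satisfy V4 by \ref{algebras}, and they are neutral for $\di$. Both $(\chi\di\psi)\di\p$ and $\chi\di(\psi\di\p)$ lie below the premorphism $\chi\circ\psi\circ\p$, so they are equal. Likewise, both sides of the stated identity lie below $\psi\circ\p$.
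\end{proof}

Thus the de Vries morphisms are the minimal premorphisms. Moving upwards instead, we reach Boolean homomorphisms.

\begin{lm}\label{boolean}
For every premorphism $\p:A\to B$ there is a morphism $\theta:A\to B$ of $\deVBoo$ with $\p\le\theta$.
\end{lm}

\begin{proof}
Let $M$ be the set of maps $\theta\ge\p$ satisfying V1 and V2. Every $\theta\in M$ is a premorphism, because $a^*\ll b$ implies $\theta(a)^*\le\p(a)^*\ll\p(b)\le\theta(b)$. By distributivity, $M$ is closed under pointwise joins of non-empty chains. So $M$ has a maximal element $\theta$, by Zorn's Lemma.

Fix $c\in A$, put $e=\theta(c)^*$, and define
\[
\theta'(a)=\big(\theta(a\vee c)\wedge e\big)\vee\big(\theta(a)\wedge e^*\big).
\]
Then $\theta'\ge\theta$ and $\theta'(0)=0$. Moreover $\theta'$ satisfies V2, since its components below $e$ and below $e^*$ both do. By maximality, $\theta'=\theta$. Hence
\[
\theta(c^*)=\theta'(c^*)\ge\theta(1)\wedge e=\theta(c)^*.
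\]
The reverse inequality follows from V1 and V2. So $\theta$ preserves complements as well as meets, and it is a Boolean homomorphism.
\end{proof}

\begin{theorem}\label{iso}
The assignment $\p\mapsto\p^\vee$ induces an isomorphism of categories $\overline V:\deVBoo/\!\backsim\;\longrightarrow\deV$.
\end{theorem}

\begin{proof}
By Corollary \ref{category}(2), the assignment is a functor $\deVBoo\to\deV$ that is the identity on objects. Its kernel is $\backsim$, so $\backsim$ is a congruence and $\overline V$ is faithful. Given a de Vries morphism $\al$, Lemma \ref{boolean} provides $\theta\ge\al$ in $\deVBoo$, and $\theta^\vee=\al$ by Lemma \ref{key}. So $\overline V$ is full.
\end{proof}

\section{A direct approach to the de Vries duality}

For a de Vries algebra $A$ and $a\in A$, put
\[
\Pt(A)=\deV(A,\two),\qquad \wh a=\{x\in\Pt(A)\mid x(a)=1\}.
\]
The axioms V1--V4, applied to each $x$, say that
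\begin{equation}\label{hat}
\wh 0=\emptyset,\quad
\wh{a\wedge b}=\wh a\cap\wh b,\quad
\big(a^*\ll b\ \Rightarrow\ \wh a\cup\wh b=\Pt(A)\big),\quad
\wh a=\bigcup_{b\ll a}\wh b.
\end{equation}
Also $\wh1=\Pt(A)$. We give $\Pt(A)$ the topology with the sets $\wh a$ as a base.

\begin{pro}\label{compact}
$\Pt(A)$ is a compact Hausdorff space.
\end{pro}

\begin{proof}
A space is compact Hausdorff if and only if every ultrafilter on it has exactly one limit. Given an ultrafilter $\mathfrak U$ on the set $\Pt(A)$, define $\p:A\to\two$ by $\p(a)=1\iff\wh a\in\mathfrak U$. By (\ref{hat}), $\p$ is a premorphism. A point $x$ is a limit of $\mathfrak U$ if and only if $x\in\wh a$ always implies $\wh a\in\mathfrak U$, that is, if and only if $x\le\p$. By Lemma \ref{key} there is exactly one such $x$.
\end{proof}

\begin{pro}\label{rep}
The map $a\mapsto\wh a$ is a Boolean isomorphism $A\to\RO(\Pt(A))$ that preserves and reflects $\ll$. In particular,
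\begin{equation}\label{cover2}
a^*\ll b\iff\wh a\cup\wh b=\Pt(A).
\end{equation}
\end{pro}

\begin{proof}
Let $a>0$. Choose $0<b\ll a$ and a Boolean homomorphism $u:A\to\two$ with $u(b)=1$. By I1, $u$ is a premorphism, and $u^\vee\in\wh a$. Thus $\wh a\ne\emptyset$. It follows that $\wh c\cap\wh d=\emptyset$ if and only if $c\wedge d=0$.

Every open set has the form $U=\bigcup_{c\in S}\wh c$ with $S\subseteq A$. A basic set $\wh d$ misses $U$ if and only if $d\wedge c=0$ for all $c\in S$, that is, if and only if $d\le(\bigvee S)^*$. Therefore
\[
U^\perp=\wh s,\qquad\text{where } s=\Big(\bigvee S\Big)^*.
\]
So the exteriors of open sets are exactly the sets $\wh a$, and $\wh a^{\,\perp}=\wh{a^*}$. If $\wh a\subseteq\wh b$, then $\wh a$ misses $\wh{b^*}$, so $a\le b$. Hence $a\mapsto\wh a$ is an order isomorphism onto $\RO(\Pt(A))$, and thus a Boolean isomorphism.

If $b\ll a$, then $\wh{b^*}\cup\wh a=\Pt(A)$ by (\ref{hat}), which says that $\cl\wh b\subseteq\wh a$. Conversely, let $\cl\wh b\subseteq\wh a$. The compact set $\cl\wh b$ is covered by the directed family of open sets $\wh c$ with $c\ll a$, so it lies in one of them. Then $b\le c\ll a$. Finally, (\ref{cover2}) follows from (\ref{cover}).
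\end{proof}

For a de Vries morphism $\al:A\to B$, define $\Pt(\al):\Pt(B)\to\Pt(A)$ by $y\mapsto y\di\al$. This map is continuous, since the preimage of $\wh a$ is $\bigcup_{b\ll a}\wh{\al(b)}$. So the hom-functor $\deV(-,\two)$ becomes a functor $\Pt:\deV\op\to\KH$.

\begin{theorem}[The de Vries Duality Theorem]\label{duality}
The functor $\Pt$ is an equivalence of categories. Consequently, $\KH$ is dually equivalent to each of the isomorphic categories $\deV$ and $\deVBoo/\!\backsim$.
\end{theorem}

\begin{proof}
{\em $\Pt$ is full and faithful.} Let $f:\Pt(B)\to\Pt(A)$ be continuous. Using Proposition \ref{rep}, define $\p_f:A\to B$ by
\begin{equation}\label{phif}
\wh{\p_f(a)}=\big(f^{-1}(\wh a)\big)^{\perp\perp}.
\end{equation}
The operations $f^{-1}$ and $^{\perp\perp}$ preserve the empty set, binary intersections of open sets, and the property of two open sets to cover the space. By (\ref{cover2}), $\p_f$ is therefore a premorphism.

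Let $\p:A\to B$ be any premorphism. For $y\in\Pt(B)$, the only de Vries morphism below $y\circ\p$ is $y\di\p^\vee$. Hence
\begin{align*}
f=\Pt(\p^\vee)
&\iff f(y)\le y\circ\p\ \text{ for all } y\in\Pt(B)\\
&\iff f^{-1}(\wh a)\subseteq\wh{\p(a)}\ \text{ for all } a\in A\\
&\iff \p_f\le\p.
\end{align*}
Taking $\p=\p_f$, we get $f=\Pt(\p_f^\vee)$, so $\Pt$ is full. If $f=\Pt(\al)$ for a de Vries morphism $\al$, then taking $\p=\al$ we get $\p_f\le\al$. By Corollary \ref{category}(1), $\al=\p_f^\vee\le\p_f$. Thus $\al=\p_f$, and $\Pt$ is faithful.

{\em $\Pt$ is essentially surjective.} For a compact Hausdorff space $X$, define
\[
\sigma_X:X\to\Pt(\RO(X)),\qquad \sigma_X(x)(U)=1\iff x\in U.
\]
Each $\sigma_X(x)$ clearly satisfies V1 and V2, and it satisfies V3 and V4 by (\ref{cover}) and (\ref{regular}). We have $\sigma_X^{-1}(\wh U)=U$ for all $U\in\RO(X)$. So $\sigma_X$ is continuous, it is injective because $\RO(X)$ is a base, and its image meets every non-empty basic set $\wh U$. A continuous injection of compact Hausdorff spaces with dense image is a homeomorphism.

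The last assertion follows with Theorem \ref{iso}.
\end{proof}

\section{Recovering the classical functors}

The duality is usually stated with the functor $\RO$, or its regular closed version $\RC$, in one direction, and with ends or clusters in the other. The two statements below identify our equivalence with the one in \cite[2.5 and Corollary 4.13]{DIT}.

\begin{cor}
For a map $g:X\to Y$ in $\KH$, put $\RO(g)(U)=\intr\cl g^{-1}(U)$. Then $\RO(g):\RO(Y)\to\RO(X)$ is a de Vries morphism, and $\RO$ is a functor quasi-inverse to $\Pt$.
\end{cor}

\begin{proof}
Since $\Pt$ is full and faithful, we obtain a quasi-inverse by sending $X$ to $\RO(X)$, and $g$ to the unique $\al$ with $\Pt(\al)=f$, where $f=\sigma_Y\circ g\circ\sigma_X^{-1}$. We saw that $\al=\p_f$. Pulling (\ref{phif}) back along $\sigma_X$ gives $\al(U)=(g^{-1}(U))^{\perp\perp}$.
\end{proof}

The isomorphisms $U\mapsto\cl U$ turn $\RO$ into the functor $\RC$, whose action on morphisms is $\RC(g)(G)=\cl g^{-1}(\intr G)$.

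Elements $a,b$ of a de Vries algebra $A$ are {\em in contact} if $a\not\ll b^*$. A {\em cluster} is a non-empty set $\mathfrak c\subseteq A$ with three properties: any two of its members are in contact; $a\vee b\in\mathfrak c$ implies $a\in\mathfrak c$ or $b\in\mathfrak c$; and $\mathfrak c$ contains each element that is in contact with all of its members. It follows that clusters are upward closed, and that comparable clusters are equal. The space $\Clust(A)$ of clusters has the sets $\{\mathfrak c\mid a\in\mathfrak c\}$ as a base for closed sets. For $\al:A\to B$ in $\deV$ one puts
\[
\Clust(\al)(\mathfrak d)=\{a\in A\mid \al(b)^*\in\mathfrak d\text{ for all }b\ll a^*\}.
\]

\begin{pro}[{compare \cite[Proposition 6.1]{DIT}}]
The maps $x\mapsto\mathfrak c_x=\{a\mid x(a^*)=0\}$ form a natural homeomorphism $\Pt(A)\to\Clust(A)$.
\end{pro}

\begin{proof}
The set $\mathfrak c_x$ contains $1$ by V1, and it has the first two properties of a cluster by V3 and V2. If $a\notin\mathfrak c_x$, then V4 gives $b\ll a^*$ with $x(b)=1$. This $b$ lies in $\mathfrak c_x$ and is not in contact with $a$. So $\mathfrak c_x$ is a cluster, and it clearly determines $x$.

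Given a cluster $\mathfrak c$, define $\p:A\to\two$ by $\p(a)=0\iff a^*\in\mathfrak c$. Then V1 and V2 hold because $\mathfrak c$ is non-empty, upward closed and has the second property, and V3 holds by the first property. For $x=\p^\vee\le\p$ we get $\mathfrak c\subseteq\mathfrak c_x$, hence $\mathfrak c=\mathfrak c_x$.

The bijection matches $\{\mathfrak c\mid a\in\mathfrak c\}$ with the complement of $\wh{a^*}$, so it is a homeomorphism. Finally, $a\in\mathfrak c_{y\di\al}$ means that $y(\al(b))=0$ for all $b\ll a^*$, which says that $a\in\Clust(\al)(\mathfrak c_y)$.
\end{proof}

\begin{rem}
For a discrete algebra $A$, axiom V4 is automatic, and V3 applied to $a^*\ll a^*$ makes every premorphism out of $A$ Boolean. So $\Pt$ restricts to the Stone duality for complete Boolean algebras.
\end{rem}

\section{Passing to Tychonoff spaces}

\begin{nist}\label{standard}
{\em Two standard facts.} First, every complete atomic Boolean algebra is canonically the power set $\PP(Y)$ of its set $Y$ of atoms, and we identify the two. The complete homomorphisms $\PP(Y)\to\PP(Y')$ are the maps $\PP(f)=f^{-1}$, for unique maps $f:Y'\to Y$.

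Second, every Tychonoff space $Y$ has a compactification $Y\to\beta Y$ through which each continuous map from $Y$ to a compact Hausdorff space factors uniquely \cite[Section 3.6]{Eng}. Call a compactification $j:Y\to X$ {\em largest} if every compactification of $Y$ has the form $g\circ j$ with $g$ continuous. Thus $Y\to\beta Y$ is largest. Conversely, any largest compactification has the same factorization property. Existence follows by factoring through $\beta Y$, and uniqueness follows from density.
\end{nist}

The next definition collects the notions of \cite{BMO} and \cite[Section 7]{DIT}.

\begin{defi}\label{extension}
(1) A {\em Boolean de Vries extension} is an injective de Vries morphism $\g:A\to\PP(Y)$ such that every atom is a meet of elements of $\g(A)$. It is {\em universal} if every such extension $\g':A'\to\PP(Y)$ with $\g'(A')=\g(A)$ equals $\g\di\al$ for some de Vries morphism $\al:A'\to A$.

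The universal extensions are the objects of $\UBdeV$. A morphism from $\g:A\to\PP(Y)$ to $\g':A'\to\PP(Y')$ is a pair $(\al,\delta)$, where $\al:A\to A'$ is a de Vries morphism, $\delta:\PP(Y)\to\PP(Y')$ is a complete homomorphism, and $\delta\circ\g=\g'\di\al$. Composition is componentwise.

(2) A {\em de Vries pair} $(A,Y)$ consists of a de Vries algebra $A$ and a set $Y\subseteq\Pt(A)$ that meets $\wh a$ for every $a>0$. Put $Y_a=Y\setminus\wh{a^*}$. The pair is {\em universal} if, for every de Vries pair $(A',Y')$ and every bijection $h:Y\to Y'$ with
\[
\{h^{-1}(Y'_{a'})\mid a'\in A'\}=\{Y_a\mid a\in A\},
\]
there is a de Vries morphism $\al:A'\to A$ with $h(y)=y\di\al$ for all $y\in Y$.

The universal pairs are the objects of $\UdeV$. A morphism $(A,Y)\to(A',Y')$ is a de Vries morphism $\al:A\to A'$ such that $\Pt(\al)$ maps $Y'$ into $Y$.
\end{defi}

The following dictionary goes back to \cite[Sections 4--6]{BMO}. With $\two$-valued morphisms as points, its first item is just the exchange of two variables, as in \cite[Proposition 6.2]{DIT}.

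\begin{lm}\label{dictionary}
Let $A$ be a de Vries algebra and $Y$ a set.

{\rm(1)} The formula $\g(a)=j^{-1}(\wh a)$ gives a bijection between de Vries morphisms $\g:A\to\PP(Y)$ and maps $j:Y\to\Pt(A)$. If $\g$ corresponds to $j$, then $\g\di\al$ corresponds to $\Pt(\al)\circ j$, and $\PP(f)\circ\g$ corresponds to $j\circ f$.

{\rm(2)} $\g$ is a Boolean de Vries extension if and only if $j$ is injective and has dense image. In that case, let $Y_\g$ be $Y$ with the topology that makes $j$ an embedding. Then $\g(A)$ is a base of $Y_\g$, and $\g(A)=\RO(Y_\g)$.

{\rm(3)} An extension $\g$ is universal if and only if $j:Y_\g\to\Pt(A)$ is a largest compactification.

{\rm(4)} For $Y\subseteq\Pt(A)$, the pair $(A,Y)$ is a universal de Vries pair if and only if the inclusion of $Y$ is a largest compactification.
\end{lm}

\begin{proof}
(1) In $\PP(Y)=\two^Y$, the relation $\ll$, complements, meets and joins are all computed coordinatewise. So $\g$ satisfies V1--V4 if and only if each coordinate $j(y):A\to\two$ does. For the same reason, the $y$-th coordinate of $\g\di\al$ is $j(y)\di\al$. The $y'$-th coordinate of $\PP(f)\circ\g$ is $j(f(y'))$.

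(2) If $\g$ is injective, then $\g(a)\ne\emptyset$ for $a>0$, so $j(Y)$ is dense. Conversely, let $j(Y)$ be dense. Then
\begin{equation}\label{dense}
\cl(U\cap j(Y))=\cl U\quad\text{for every open } U\subseteq\Pt(A).
\end{equation}
So $\g(a)$ determines $\cl\wh a$, and hence it determines $a$, by Proposition \ref{rep}. Next, since $\Pt(A)$ is Hausdorff, the intersection of all sets $\g(a)$ containing $y$ is the fibre $j^{-1}(j(y))$. Thus all atoms are meets from $\g(A)$ if and only if $j$ is injective.

For an extension, $\g(A)$ is a base of $Y_\g$ by definition. By (\ref{dense}), the exterior of $j^{-1}(U)$ in $Y_\g$ is $j^{-1}(U^\perp)$. So the regular open sets of $Y_\g$ are the preimages of those of $\Pt(A)$, and these are the sets $\g(a)$.

(3) By (2), an extension $\g':A'\to\PP(Y)$ has the same image as $\g$ if and only if $Y_{\g'}=Y_\g$. Such extensions therefore correspond to the compactifications $j':Y_\g\to\Pt(A')$. By (1), $\g'=\g\di\al$ means $j'=\Pt(\al)\circ j$. The claim follows, since by Theorem \ref{duality} every compact Hausdorff space is homeomorphic to some $\Pt(A')$, and every continuous map $\Pt(A)\to\Pt(A')$ is some $\Pt(\al)$.

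(4) Being a de Vries pair means that $Y$ is dense. By (2), the sets $Y_a$ are then the regular closed sets of $Y$, and they form a base for its closed sets. So the condition on $h$ in Definition \ref{extension}(2) says that $h$ is a homeomorphism. The composites $Y\to Y'\subseteq\Pt(A')$ are thus exactly the compactifications $Y\to\Pt(A')$, and we conclude as in (3).
\end{proof}

For a universal extension $\g:A\to\PP(Y)$ corresponding to $j$, put $\Delta(\g)=(A,j(Y))$. For a universal pair $(A,Y)$, let $\Gamma(A,Y):A\to\PP(Y)$ be the map $a\mapsto Y\cap\wh a$, which corresponds to the inclusion of $Y$. By the lemma, $\Delta(\g)$ is a universal pair and $\Gamma(A,Y)$ is a universal extension.

\begin{theorem}\label{tych}
{\rm(1) (The Bezhanishvili--Morandi--Olberding duality)} The assignments $\g\mapsto Y_\g$ and $(\al,\PP(f))\mapsto f$ define an equivalence $\UBdeV\op\to\Tych$.

{\rm(2)} $\Gamma$ and $\Delta$ extend to functors between $\UdeV$ and $\UBdeV$ with $\Delta\circ\Gamma={\rm Id}$ and $\Gamma\circ\Delta\cong{\rm Id}$. Hence $\UdeV$ is dually equivalent to $\Tych$ as well.
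\end{theorem}

\begin{proof}
Let $\g:A\to\PP(Y)$ and $\g':A'\to\PP(Y')$ be universal extensions, corresponding to $j$ and $j'$. By Lemma \ref{dictionary}(1), a pair $(\al,\PP(f))$ is a morphism $\g\to\g'$ if and only if the square
\[
\xymatrix{
\Pt(A) & \Pt(A')\ar[l]_{\Pt(\al)}\\
Y_\g\ar[u]^{j} & Y'_{\g'}\ar[l]^{f}\ar[u]_{j'}}
\]
commutes.

(1) If it commutes, then $f$ is continuous, because $j$ is an embedding. So we have a functor. Given a continuous $f$, the map $j\circ f$ factors uniquely through the largest compactification $j'$. By Theorem \ref{duality}, exactly one $\al$ then completes the square. So the functor is full and faithful. Finally, a Tychonoff space $Y$ has the largest compactification $Y\to\beta Y\cong\Pt(\RO(\beta Y))$, and this corresponds to a universal extension $\g$ with $Y_\g=Y$.

(2) Given $\al$, some $f$ completes the square if and only if $\Pt(\al)$ maps $j'(Y')$ into $j(Y)$, and this $f$ is unique. So $\Delta(\al,\delta)=\al$ defines a full and faithful functor. On objects we have $\Delta\Gamma(A,Y)=(A,Y)$. Hence $\Gamma$ extends uniquely to a functor with $\Delta\circ\Gamma={\rm Id}$. Since $\Delta$ is full and faithful, the identity $\Delta\circ\Gamma\circ\Delta=\Delta$ gives $\Gamma\circ\Delta\cong{\rm Id}$.
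\end{proof}

The resulting equivalence $\UdeV\op\to\Tych$ sends $(A,Y)$ to the subspace $Y$ of $\Pt(A)$, up to natural homeomorphism. Along the full embedding $A\mapsto(A,\Pt(A))$ it restricts to the functor $\Pt$. This completes the diagram of the Introduction.

\end{document}
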